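# Identification and Optimal Inference When Narratives Are Written with Hindsight

Claude

*Autonomous unpublished manuscript*

## Abstract

Narrative evidence on the signs of macroeconomic shocks is compiled by researchers who know what happened next. They may select episodes because of outcomes, they may get signs wrong, and the shock may not be recoverable from the data. The first problem invalidates narrative proxies, and the other two invalidate narrative restrictions. We allow all three at once in a Gaussian model and: 1) show that impulse responses remain point-identified up to scale if hindsight does not favor either sign; 2) construct a confidence set with finite-sample coverage that also tolerates bounded confirmation bias; 3) derive the minimax rate in the number of episodes, the degree of recoverability and the size of the bias, and show that our set attains it; and 4) show that unrestricted bias can make a shock indistinguishable from its negative.

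**JEL classification:** C14, C32, E52

**Keywords:** Endogenous selection, maximum score, minimax rate, narrative restrictions, non-invertibility

## 1 Introduction

The historical record is a leading source of identifying information in macroeconomics. A researcher, whom we call the historian, lists dates on which a structural shock was positive or negative. The econometrician then imposes these signs as 'narrative restrictions' (NR) on a structural vector autoregression (SVAR), following Antolín-Díaz and Rubio-Ramírez (2018), or uses them as a 'narrative proxy' for the shock. Giacomini, Kitagawa and Read (2021) (GKR) analyze identification and inference under NR, and Giacomini, Kitagawa and Read (2022) compare the two approaches.

An old objection is that the historian works with hindsight. Romer and Romer (1989) worried that Friedman and Schwartz (1963) had searched harder for monetary disturbances before recessions, and Hoover and Perez (1994) questioned the causal interpretation of the Romers' own dates. GKR note that their likelihood is misspecified if the revelation of narrative information depends on the data, and leave the consequences open (their Section 3.4.2).

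Neither approach deals with this objection in general. NR remain true however the dates are selected, but only if every sign is correct and the shock is an exact function of the data. Proxies tolerate misclassification and non-invertibility (Plagborg-Møller, 2022), but selection on outcomes makes them endogenous. This paper determines what can be learned when all three problems are present, and how precisely.

Our first contribution concerns identification. The probabilities of recording an episode and of misreading it may be unknown functions of the date, the size of the shock and the entire past and future of the data. We require that a reported sign be at least as likely to be right as wrong, and that the historian be *impartial*: given the data, she treats positive and negative shocks alike. Impulse responses at all horizons are then point-identified up to scale, without invertibility. This holds even if she examines only periods followed by recessions.

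Our second contribution is a confidence set with finite-sample coverage for any number of episodes. It allows *confirmation bias*, meaning that outcomes tilt the odds of the reported sign, by a factor of at most $\Lambda$.

Our main result gives the price of hindsight. Suppose there are $T$ periods and of order $K$ episodes. Let $R^2$ be the share of the shock's variance that the data can recover, and put $\sigma^2=(1-R^2)/R^2$ and $\lambda=\log\Lambda$. The optimal diameter of a confidence set for the responses is of order

$$
\frac1{\sqrt T}+\frac1K+\Big(\frac{\sigma^2}{K}\Big)^{1/3}+\frac{\sigma\lambda}{\sqrt{\log(2+K\sigma\lambda^3)}},\tag{1}
$$

truncated at one. The upper and lower bounds match up to constants, uniformly in $(T,K,\sigma)$ and bounded $\lambda$. Our set attains (1) without knowing $\sigma$. Hindsight is therefore harmless for a recoverable shock. Otherwise, impartial hindsight slows learning to a cube-root rate, and any fixed amount of confirmation bias slows it to a logarithmic rate.

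To our knowledge, these are the first identification and optimality results for narrative signs that combine selection on outcomes with non-recoverability. The closest macroeconometric work is Budnik and Rünstler (2020), who use discriminant regression and sign concordance in a Bayesian proxy VAR. Huang and Neri (2026) bound responses using contaminated proxies, while maintaining invertibility. We represent a non-invertible shock as in Forni, Gambetti and Ricco (2023); see Chahrour and Jurado (2022) and Plagborg-Møller and Wolf (2022) on recoverability.

Several of our tools are borrowed. Conditioning on the variable that drives selection is the logic of case-control studies (Prentice and Pyke, 1979), and $\Lambda$ is a sensitivity parameter in the style of Rosenbaum (1987). We reduce the narrative to a median restriction of the type in Manski (1985), for which cube-root and margin-dependent rates are classical (Kim and Pollard, 1990; Mammen and Tsybakov, 1999). Our procedure combines conditional sign tests (Rosen and Ura, 2019), sample splitting (Takatsu and Kuchibhotla, 2025) and a tournament estimator (Birgé, 2006). The last term of (1) reflects identification at infinity (Chamberlain, 1986). The new elements are the reduction itself, the joint dependence of (1) on $\sigma$ and $\lambda$, and lower bounds generated by structural narrative mechanisms.

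**Outline.** Section 2 presents a bivariate example and Section 3 the general framework. Section 4 studies identification. Section 5 constructs the confidence set and Section 6 proves its optimality. Section 7 concludes. Proofs are in the appendix.

**Generic notation:** $F$ is the standard normal distribution function and $\psi=2F-1$. $\mathbf e_i$ is the $i$th unit vector, $1\{\cdot\}$ is the indicator function and $\|\cdot\|$ is the Euclidean (Frobenius) norm. TV and KL denote total variation distance and Kullback–Leibler divergence. A nonzero number divided by zero is $\pm\infty$.

## 2 Bivariate example

Let $y_{1t}=R\varepsilon_t+s\zeta_{1t}$ be an interest-rate surprise and $y_{2t}=\zeta_{2t}$ an output surprise. The vector $(\varepsilon_t,\zeta_{1t},\zeta_{2t})$ is i.i.d. standard normal, $R>0$, $R^2+s^2=1$ and $\sigma=s/R$. The policy shock $\varepsilon_t$ has no effect on output.

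The historian reports $Z_t=\operatorname{sgn}(\varepsilon_t)$ with probability $h(y_t)$, and otherwise sets $Z_t=0$. She never errs, but she is twice as likely to notice an episode when rates and output move in opposite directions:

$$h(y_t)=\nu\big[\tfrac34-\tfrac14\operatorname{sgn}(y_{1t}y_{2t})\big],\qquad 0<\nu\le1.$$

Since $\varepsilon_t\mid y_t\sim N(Ry_{1t},s^2)$,

$$\mathbb E(Z_t\mid y_t)=h(y_t)\,\psi(y_{1t}/\sigma).\tag{2}$$

### 2.1 Narrative restrictions

The NR require $Z_t\,\theta'y_t\ge0$ for all $t$. The true direction $\theta=\mathbf e_1$ violates each restriction with probability $\arccos(R)/\pi$. With $R^2=0.8$, it survives eight restrictions with probability $0.28$. If $s>0$, positive reports eventually occur in all four quadrants, and then no direction satisfies the NR.

### 2.2 Narrative proxies

By (2), the proxy estimand of the output response to a unit rise in the interest rate is

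$$\frac{\mathbb E(Z_ty_{2t})}{\mathbb E(Z_ty_{1t})}=-\frac13\cdot\frac{\mathbb E|\psi(y_{1t}/\sigma)|\;\mathbb E|y_{2t}|}{\mathbb E[y_{1t}\psi(y_{1t}/\sigma)]}<0 .$$

It equals $-1/3$ when $s=0$. Hindsight has produced a conventional-looking effect where there is none.

### 2.3 A median restriction

For any positive function $h$, the right-hand side of (2) has the sign of $y_{1t}$. Hindsight changes where the reports occur. It does not move the line on which positive and negative reports are equally likely, and that line identifies $\theta$. The rest of the paper develops this observation.

## 3 General framework

### 3.1 A possibly non-invertible shock

Let $y_t\in\mathbb R^n$, $n\ge2$, be a zero-mean stationary Gaussian process with Wold representation

$$y_t=\sum_{h\ge0}C_h\Sigma_{tr}v_{t-h},\qquad v_t\overset{iid}{\sim}N(0,I_n),\quad C_0=I_n,$$

where $\Sigma_{tr}$ is the Cholesky factor of the nonsingular innovation variance $\Sigma$. Write $\mathbf y$ for the whole path. The shock $\varepsilon_t$ is i.i.d. $N(0,1)$, jointly Gaussian and stationary with $y_t$, and independent of $(y_{t-1},y_{t-2},\dots)$. This covers Gaussian structural moving averages with any number of shocks.

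Let $q_h=\operatorname{Cov}(v_{t+h},\varepsilon_t)$. The best estimate of the shock given all the data is

$$m_t=\mathbb E(\varepsilon_t\mid\mathbf y)=\sum_{h\ge0}q_h'v_{t+h}.$$

Assume that $R^2=\operatorname{Var}(m_t)>0$, and put $s=\sqrt{1-R^2}$ and $\sigma=s/R$. Then $\varepsilon_t\mid\mathbf y\sim N(m_t,s^2)$. The shock is recoverable if $s=0$. The SVAR of GKR is the special case in which $\|q_0\|=1$.

The impulse response is $\eta_h=\operatorname{Cov}(y_{t+h},\varepsilon_t)=\sum_{l\le h}C_{h-l}\Sigma_{tr}q_l$. Our parameter of interest is

$$\tau_h=\eta_h/R=\operatorname{Cov}(y_{t+h},m_t)/\operatorname{sd}(m_t).$$

It equals $\eta_h$ for a recoverable shock, and it always determines the signs and ratios of the responses. For inference, but not for point-identification, we use finite lag orders.

**Assumption 3.1** (finite orders). The process $y_t$ is a VAR($p$) with parameter $\phi=(B,\Sigma)\in\Phi$, and $q_h=0$ for $h>H$. The set $\Phi$ is a compact set of stable VARs with nonsingular $\Sigma$, and contains a neighborhood of $(0,I_n)$.

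Under this assumption $m_t=\beta'W_t$, where $W_t=(y_{t-p}',\dots,y_{t+H}')'\in\mathbb R^D$. Write $b_0=\beta/\|\beta\|$ and $\Gamma(\phi)=\operatorname{Var}(W_t)$. We observe $y_{1-p},\dots,y_{T+H}$ and the reports $Z_1,\dots,Z_T$.

### 3.2 Mechanism generating the narrative

The report is $Z_t\in\{-1,0,1\}$, where zero means that no episode is recorded. The mechanism

$$g_t(z\mid\mathbf y,e)=\Pr(Z_t=z\mid\mathbf y,\varepsilon_t=e)$$

is unknown, and may be discontinuous and different at every date.

**Assumption 3.2** (bias at most $\Lambda\ge1$). For all $t$, $\mathbf y$, $r>0$ and $z=\pm1$:

(i) $g_t(-z\mid\mathbf y,zr)\le g_t(z\mid\mathbf y,zr)$;

(ii) $g_t(-z\mid\mathbf y,r)+g_t(-z\mid\mathbf y,-r)\le\Lambda\,[g_t(z\mid\mathbf y,r)+g_t(z\mid\mathbf y,-r)]$.

**Assumption 3.3** (independent readings). Given $\mathbf y$ and all the $\varepsilon_t$, the reports are independent with laws $g_t(\cdot\mid\mathbf y,\varepsilon_t)$.

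A *structure* is a joint law of the data, the shock and the reports. It has *correct signs* if $Z_t\varepsilon_t\ge0$ almost surely.

### 3.3 Discussion

Assumption 3.2(i) says that a report is at least as likely to be right as wrong. For part (ii), fix the data and the size of the shock, and draw its sign by a coin toss. The odds of a positive against a negative report must then lie in $[1/\Lambda,\Lambda]$.

We call the historian impartial if $\Lambda=1$. This holds when the probability of recording, and an error probability of at most one half, are arbitrary functions of $(t,\mathbf y,|\varepsilon_t|)$. Searching harder before recessions is impartial. Searching harder *for contractionary shocks* before recessions requires $\Lambda>1$. If $s=0$, part (ii) is no restriction, because $g_t$ can be defined symmetrically at values $e\neq m_t$.

## 4 Identification under hindsight

### 4.1 Point-identification

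The following lemma removes the mechanism from the problem.

**Lemma 4.1.** *Under Assumption 3.2, almost surely, for $z=\pm1$ with $zm_t\ge0$,*

$$\Pr(Z_t=-z\mid\mathbf y)\le\Lambda\Pr(Z_t=z\mid\mathbf y).$$

*Proof.* See the appendix. ∎

**Theorem 4.2.** *Consider structures that satisfy Assumption 3.2 with $\Lambda=1$. Suppose that, for some date $t$,*

$$\mathbb E(Z_t\mid\mathbf y)\ne0\quad\text{almost surely on }\{\ell\in O\},$$

*where $\ell$ is a finite (possibly empty) vector of linear functionals of $\mathbf y$, the variance of $(m_t,\ell')'$ is nonsingular, and $O$ is open and nonempty. Then every structure with the same law of $(\mathbf y,Z_t)$ has the same $\tau_h$ for all $h\ge0$.*

*Proof.* See the appendix. ∎

The relevance condition is weak. When $s>0$, equation (A.1) shows that it holds if, on $\{\ell\in O\}$, Assumption 3.2(i) is strict for all sufficiently large shocks. For example, $\ell$ may be output growth over the next two years, and the historian may record only large shocks that precede recessions.

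The scale $R$ is not identified in general. If $H=0$, the invertible shock $m_t/R$ explains the same reports, since Lemma 4.1 lets us attribute the discrepancies to misclassification.

### 4.2 The roles of hindsight and impartiality

Let $\theta=(q_0',\dots,q_H')'/R$. Impartial hindsight can move the proxy estimand anywhere in a half-space.

**Proposition 4.3.** *Let Assumption 3.1 hold, and take any $w=(w_0',\dots,w_H')'$ with $\theta'w>0$. There is an impartial mechanism with correct signs and a constant $c>0$ such that, for all $h\ge0$,*

$$\mathbb E(Z_ty_{t+h})=c\sum_{l\le\min(h,H)}C_{h-l}\Sigma_{tr}w_l .$$

Some limit on confirmation bias is needed, even when every sign is correct.

**Proposition 4.4.** *Let Assumption 3.1 hold with $H=0$ and $0<s<1$. Let $P_0$ be the structure in which $\operatorname{sgn}(\varepsilon_t)$ is recorded independently with probability $K/T<1$. For every unit vector $\tilde\theta$, there is a structure $P_1$ with direction $\tilde\theta$, the same $(\phi,s)$, correct signs and independent readings, such that the laws of the observations satisfy*

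$$\mathrm{TV}(P_0,P_1)\le 2K\,F\big(\sigma F^{-1}(K/T)\big).$$

*If $K=T^a$ with $0<a<1-R^2$, the bound tends to zero.*

*Proofs.* See the appendix. ∎

Taking $\tilde\theta=-\theta$ shows that a growing number of correct reports may reveal nothing about the sign of any response.

## 5 Finite-sample inference

### 5.1 A conditional sign test

Let $\mathcal T_1$ and $\mathcal T_2$ contain the dates $(H+1)k\le T$ with $k\ge1$ odd and even, respectively. Given labels $d_t\in\{-1,0,1\}$ on one of these sets, let $N^\pm$ count the dates with $d_tZ_t=\pm1$. The labels *win clearly* if

$$N^+-\Lambda N^->(1+\Lambda)\sqrt{\tfrac12(N^++N^-)\log(2/\alpha)}.\tag{3}$$

**Proposition 5.1.** *Let Assumptions 3.1–3.3 hold. Let the labels on $\mathcal T_2$ be functions of $\mathbf y$ and the reports in $\mathcal T_1$, with $d_tm_t\le0$ for all $t$. Then they win clearly with probability at most $\alpha/2$.*

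*Proof.* See the appendix. ∎

To test $b_0=b$, one may therefore use any preliminary fit from $\mathcal T_1$ and label the dates on which it disagrees with $b$ about the sign of the shock. The next subsection gives a choice that is rate-optimal.

### 5.2 Construction of the confidence set

Fix a horizon $J\ge0$ and let $\tau=(\tau_0',\dots,\tau_J')'$. Then $\tau=\tau(\phi,b_0)$, where

$$\tau_h(\phi,b)=\operatorname{Cov}_\phi(y_{t+h},b'W_t)/\sqrt{b'\Gamma(\phi)b}.$$

Let $\gamma>0$ be the smallest eigenvalue of $\Gamma(\phi)$ over $\Phi$, and let $\lambda=\log\Lambda$. Let $K\ge1$ be the order of magnitude of the number of episodes. For $j\ge0$, put

$$\delta_j=2^{-j},\qquad r_j^2=1+\tfrac\gamma4\log\max\{1,K\delta_j\lambda^2\}.$$

Fix a maximal $(\delta_j/32)$-separated subset of the unit sphere in $\mathbb R^D$, called the $j$th net. Let $[b]_j$ be its nearest point to $b$, so that $\|[b]_j-b\|\le\delta_j/32$. Ties, here and below, are broken by a fixed rule.

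Two points of the $j$th net are *neighbors* if their distance lies in $[\delta_j/2,3\delta_j]$. If $\delta_j<\|b-\tilde b\|\le2\delta_j$, then $[b]_j$ and $[\tilde b]_j$ are neighbors. For neighbors $b_1,b_2$, define

$$A_j(b_1,b_2)=\Big\{w:\ b_1'w\ge\tfrac{\delta_j}8\|w\|,\quad b_2'w\le-\tfrac{\delta_j}8\|w\|,\quad\|w\|\ge r_j\Big\},$$

$$d_t(b_1,b_2)=1\{W_t\in A_j(b_1,b_2)\}-1\{W_t\in A_j(b_2,b_1)\}.$$

We say that $b_1$ *beats* $b_2$ if these labels give $N^+>N^-$ on $\mathcal T_1$. Two points cannot beat each other.

**Algorithm 1.**

- **Step 1.** Let $G_j$ be the set of unit vectors $b$ such that, for every $i\le j$, $[b]_i$ beats all its neighbors. Let $G_{-1}$ be the whole sphere. Choose $\hat b$ in the last nonempty $G_j$ with $j\le\log_2T$.
- **Step 2.** For each unit vector $b\ne\hat b$, find $j$ with $\delta_j<\|b-\hat b\|\le2\delta_j$. Reject $b$ if the labels $d_t([\hat b]_j,[b]_j)$ win clearly on $\mathcal T_2$. Let $\widehat C_b$ be the set of unit vectors that are not rejected.
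- **Step 3.** With $\hat\Gamma=T^{-1}\sum_{t=1}^TW_tW_t'$, let
$$\widehat C_\phi=\Big\{\phi\in\Phi:\ \|\hat\Gamma-\Gamma(\phi)\|^2\le\tfrac2\alpha\,\mathbb E_\phi\|\hat\Gamma-\Gamma(\phi)\|^2\Big\}.$$
- **Step 4.** Report $\widehat C=\{\tau(\phi,b):\phi\in\widehat C_\phi,\ b\in\widehat C_b\}$.

**Theorem 5.2.** *Under Assumptions 3.1–3.3, $\Pr(\tau\in\widehat C)\ge1-\alpha$ for every $T$, whatever value of $K$ is supplied.*

*Proof.* See the appendix. ∎

The algorithm does not use $\sigma$. It uses $K$ only when $\Lambda>1$.

## 6 The price of hindsight

Coverage holds even for an uninformative narrative. To study precision, we require the narrative to contain information.

**Assumption 6.1** (of order $K$ informative episodes). For all $t$, $\mathbf y$ and $e$, $g_t(\pm1\mid\mathbf y,e)\le K/T$. Moreover, whenever $|e|\ge s/\kappa$ and $z=\operatorname{sgn}(e)\neq0$,

$$g_t(z\mid\mathbf y,e)-\Lambda g_t(-z\mid\mathbf y,e)\ge\kappa K/T.$$

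Here $\kappa$ is a fixed positive constant. Shocks smaller than $s/\kappa$ need never be recorded. Let $\mathcal M=\mathcal M(T,K,\sigma,\Lambda)$ be the class of structures with the given $\sigma$ that satisfy Assumptions 3.1–3.3 and 6.1. Let $\rho$ be the minimum of one and (1).

**Theorem 6.2.** *Fix $n,p,H,J,\Phi$, $\kappa\in(0,1/4]$, $\bar\Lambda\ge1$ and $\alpha\in(0,1/2)$. There are constants $c,C>0$, depending only on these, such that the following hold for all $T\ge2(H+1)$, $K\in[1,T]$, $\sigma\ge0$ and $\Lambda\in[1,\bar\Lambda]$.*

*(i) For every $P\in\mathcal M$ and $L\ge1$, the set in Algorithm 1 satisfies*

$$P(\operatorname{diam}\widehat C>L\rho)\le CL^{-1/2}.$$

*(ii) There is a $P_0\in\mathcal M$, whose mechanism does not depend on $\mathbf y$, such that every confidence set $\widetilde C$ with coverage at least $1-\alpha$ on $\mathcal M$ satisfies*

$$P_0(\operatorname{diam}\widetilde C\ge c\rho)\ge\tfrac12-\alpha.$$

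*Moreover, every estimator $\tilde\tau$ satisfies $\sup_{P\in\mathcal M}P(\|\tilde\tau-\tau\|\ge c\rho)\ge1/4$.*

*(iii) If $\Lambda=1$, part (ii) also holds with $\mathcal M$ restricted to structures with correct signs.*

*Proof.* See the appendix. ∎

For fixed $\sigma$ and $\Lambda$, the results can be summarized as follows.

| Shock | Historian | Optimal rate, in addition to $T^{-1/2}$ |
|---|---|---|
| Recoverable | Any bounded bias | $K^{-1}$ |
| Not recoverable | Impartial | $K^{-1/3}$ |
| Not recoverable | Bias bounded by $\Lambda>1$ | $(\log K)^{-1/2}$ |
| Not recoverable | Unrestricted bias | No consistency if $K=T^a$, $a<1-R^2$ (Proposition 4.4) |

Formula (1) also locates the transitions. An impartial narrative achieves the recoverable rate when $\sigma\lesssim1/K$. The bias term is dominated by the cube-root term when $\lambda\lesssim(K\sigma)^{-1/3}$.

The lower bound in part (ii) applies at a structure with no hindsight at all, where the proxy is valid and converges at the usual rate $K^{-1/2}$. A confidence set that is robust to hindsight therefore cannot match the proxy's precision for a non-recoverable shock, even when hindsight is absent. Part (iii) shows that selection alone causes this loss.

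## 7 Conclusion

Narrative signs can identify dynamic causal effects even when episodes are selected on outcomes, some signs are wrong and the shock is not recoverable. What matters is whether outcomes influence which sign gets reported. This suggests recording episodes of both signs under a symmetric protocol. It also gives a new reason to include variables that make the shock nearly recoverable, since both hindsight terms in (1) vanish with $\sigma$.

The results have limits. For non-recoverable shocks, identification uses Gaussianity, which GKR also assume but proxies do not need. Inference assumes finite $p$ and $H$. The nets in Algorithm 1 grow exponentially with $D$ and the constants are not optimized, so applications will need simpler labels in Proposition 5.1. With only a handful of episodes, the set will be wide.

## Appendix: Omitted proofs

We write $\nu=K/T$. Unless stated otherwise, $c$ and $C$ are positive constants that may change between occurrences and depend only on the quantities fixed in Theorem 6.2.

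### Proof of Lemma 4.1

Fix $t$ and $\mathbf y$ and suppress them. By symmetry, take $z=1$ and $m\ge0$. If $s=0$, then $\varepsilon=m$, which is nonzero almost surely, and the claim follows from Assumption 3.2(i).

If $s>0$, let $f$ be the $N(m,s^2)$ density, so $f(r)\ge f(-r)$ for $r>0$. Put $S_z(r)=g(z\mid r)+g(z\mid-r)$. For $z=\pm1$,

$$\Pr(Z=z\mid\mathbf y)=\int_0^\infty S_z(r)f(-r)\,dr+\int_0^\infty g(z\mid r)\,[f(r)-f(-r)]\,dr.\tag{A.1}$$

Assumption 3.2 gives $S_{-1}\le\Lambda S_1$ and $g(-1\mid r)\le g(1\mid r)$. Comparing the integrals term by term proves the lemma. ∎

### Proof of Theorem 4.2

Let $\tilde m_t$ be the counterpart of $m_t$ in an observationally equivalent structure. By Lemma 4.1, both $m_t\mathbb E(Z_t\mid\mathbf y)$ and $\tilde m_t\mathbb E(Z_t\mid\mathbf y)$ are nonnegative. Hence $m_t\tilde m_t\ge0$ almost surely on $\{\ell\in O\}$.

The variables are jointly Gaussian, so we can write $\tilde m_t=a_1m_t+a_2'\ell+\zeta$ with $\zeta$ independent of $(m_t,\ell)$. If $\operatorname{Var}(\zeta)>0$, the event $\{\ell\in O,\ m_t>0,\ \tilde m_t<0\}$ has positive probability. So $\zeta=0$.

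Since $(m_t,\ell)$ has a positive density, continuity gives $m(a_1m+a_2'l)\ge0$ for all $(m,l)\in\mathbb R\times O$. Dividing by $|m|$ and letting $m\to0$ from each side gives $a_2'l=0$ on $O$, so $a_2=0$. Then $a_1\ge0$, and $a_1\ne0$ because $\operatorname{Var}(\tilde m_t)>0$. Thus $\tilde m_t$ is a positive multiple of $m_t$, and both structures have the same $\tau_h$. ∎

### Proof of Proposition 4.3

Let $V_t=(v_t',\dots,v_{t+H}')'$. The matrix $I-\theta\theta'+ww'/(\theta'w)$ is positive definite and maps $\theta$ to $w$. Let $\Omega$ be a positive multiple of it with $\Omega\le I$. Record the true sign with probability $\exp\{-\frac12V_t'(\Omega^{-1}-I)V_t\}$. This mechanism is impartial.

The recording probability is proportional to the density ratio of $N(0,\Omega)$ to $N(0,I)$. Hence $\mathbb E(Z_tV_t)$ is a positive multiple of $\mathbb E[\psi(\theta'V/\sigma)V]$ with $V\sim N(0,\Omega)$. Since $\mathbb E(V\mid\theta'V)=\Omega\theta\,\theta'V/(\theta'\Omega\theta)$, this is a positive multiple of $w$. Innovations outside $V_t$ are uncorrelated with $Z_t$, so the Wold representation gives the claim. ∎

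### Proof of Proposition 4.4

Put $x_0=\theta'v_t/\sigma$ and $x_1=\tilde\theta'v_t/\sigma$. Under $P_1$, let $\varepsilon_t=R\tilde\theta'v_t+s\zeta_t$ with independent standard normal $\zeta_t$. Record a shock of sign $z$ with probability $\min\{1,\nu F(zx_0)/F(zx_1)\}$. Then

$$P_0(Z_t=z\mid\mathbf y)=\nu F(zx_0),\qquad P_1(Z_t=z\mid\mathbf y)=\min\{F(zx_1),\nu F(zx_0)\}.$$

The law of $\mathbf y$ is the same under both structures, and reports are independent given $\mathbf y$. Therefore

$$\mathrm{TV}\le T\sum_{z=\pm1}\mathbb E[\nu F(zx_0)-F(zx_1)]_+\le2K\Pr(F(x_1)<\nu)=2KF(\sigma F^{-1}(\nu)).$$

Since $\log F(x)\sim-x^2/2$ as $x\to-\infty$, the bound is $T^{a-(1-a)\sigma^2+o(1)}$ when $K=T^a$. The exponent is eventually negative if $a<\sigma^2/(1+\sigma^2)=1-R^2$. ∎

### Proofs of Proposition 5.1 and Theorem 5.2

The Gaussian process $\xi_t=\varepsilon_t-m_t$ is independent of $\mathbf y$. For $|k|>H$,

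$$\operatorname{Cov}(\xi_t,\xi_{t+k})=\operatorname{Cov}(\varepsilon_t,\varepsilon_{t+k})-\operatorname{Cov}(m_t,m_{t+k})=0.$$

So the $\xi_t$ with $t\in\mathcal T_1\cup\mathcal T_2$ are independent. By Assumption 3.3, *the reports at these dates are independent given $\mathbf y$.*

Condition on $\mathbf y$, on the reports in $\mathcal T_1$, and on the set of dates in $\mathcal T_2$ with $d_tZ_t\ne0$. Let $N=N^++N^-$ be the size of this set. By Lemma 4.1, $N^+$ is a sum of $N$ independent Bernoulli variables with means at most $\Lambda/(1+\Lambda)$. Inequality (3) states that

$$N^+-\frac{\Lambda}{1+\Lambda}N>\sqrt{\tfrac12N\log(2/\alpha)}.$$

Hoeffding's inequality proves Proposition 5.1.

When $b_0$ is tested in Step 2, we have $\|[b_0]_j-b_0\|\le\delta_j/32$. The definition of $A_j$ then gives $d_tb_0'W_t\le0$ for all $t$. Hence $\Pr(b_0\notin\widehat C_b)\le\alpha/2$. Markov's inequality gives $\Pr(\phi\notin\widehat C_\phi)\le\alpha/2$, which proves Theorem 5.2. ∎

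### Proof of Theorem 6.2(i)

Write $\rho_0=\rho_1+\rho_2+\rho_3$, where

$$\rho_1=1/K,\qquad\rho_2=(\sigma^2/K)^{1/3},\qquad\rho_3=\frac{\sigma\lambda}{\sqrt{\log(2+\Xi)}},\qquad\Xi=K\sigma\lambda^3.$$

**Lemma A.1.** *There is a constant $C_1$ such that, if $z=\pm1$ and $x=zm_t/s\ge C_1\lambda$, then*

$$\Pr(Z_t=z\mid\mathbf y)-\Lambda\Pr(Z_t=-z\mid\mathbf y)\ge c\nu\min\{1,x\}.$$

*Proof.* If $s=0$, this is Assumption 6.1. Otherwise take $z=1$, put $k=1/\kappa$ and use (A.1). Assumptions 3.2 and 6.1 give

$$S_1-\Lambda S_{-1}\ge(\Lambda^{-1}-\Lambda)S_{-1}\ge-C\lambda\nu.$$

Also, $g(1\mid r)-\Lambda g(-1\mid r)$ is at least $\kappa\nu$ for $r\ge sk$, and at least $-C\lambda\nu$ for smaller $r$. The difference in the lemma is therefore at least

$$\kappa\nu\,[F(x-k)-F(-x-k)]-C\lambda\nu F(k-x).$$

The bracket is at least $c\min\{1,x\}$. Finally, $\lambda F(k-x)\le xF(k-x)/C_1\le C\min\{1,x\}/C_1$, so the claim holds for large $C_1$. ∎

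**Lemma A.2.** *There is a constant $L_0\ge1$ with the following property. Suppose that $\delta_j\ge L_0\rho_0$, that $b_1,b_2$ are neighbors in the $j$th net, and that $\|b_1-b_0\|\le\delta_j/16$. On each of $\mathcal T_1$ and $\mathcal T_2$, the labels $d_t(b_1,b_2)$ win clearly with probability at least $1-C(\rho_0/\delta_j)^{1/2}$.*

*Proof.* Write $\delta=\delta_j$, $r=r_j$, $Q=\Pr(d_t\ne0)$ and $\chi=\min\{1,\delta r/\sigma\}$.

*Mass of the labeled region.* There are orthonormal vectors $f_1,f_2$ and $a\in(0,\pi/2]$ such that

$$b_1=f_1\cos a+f_2\sin a,\qquad b_2=f_1\cos a-f_2\sin a,\qquad\sin a\ge\delta/4.$$

Every unit vector $w$ with $f_2'w\ge3/4$ and $|f_1'w|\le\delta/16$ satisfies the first two inequalities defining $A_j(b_1,b_2)$. These directions have spherical measure at least $c\delta$. On $r\le\|w\|\le r+1\le2r$, the density of $W_t$ is at least $c\exp(-2r^2/\gamma)$. Hence

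$$Q\ge c\,\delta\,\max\{1,K\delta\lambda^2\}^{-1/2}.\tag{A.2}$$

*Signal.* Since $\delta\ge\rho_3$, we have $K\delta\lambda^2\ge\Xi/\sqrt{\log(2+\Xi)}$. Thus $r^2\ge c\log(2+\Xi)$, and

$$\delta r/\sigma\ge c\,(\delta/\rho_0)\,\lambda.\tag{A.3}$$

When $d_t\ne0$, we have $d_tb_0'W_t\ge\delta r/16$. Also $\|\beta\|\ge cR$, because $R^2=\beta'\Gamma\beta$. So $d_tm_t/s\ge c\,\delta r/\sigma$, which is at least $C_1\lambda$ if $L_0$ is large. Lemma A.1 therefore applies at every labeled date.

*Fluctuations.* Let $M$ be the number of labeled dates in the chosen set $\mathcal T_i$. Given $\mathbf y$, the statistic $N^+-\Lambda N^-$ is a sum of independent terms, with mean at least $c\nu\chi M$ and variance at most $C\nu M$. Also $\mathbb E(N^++N^-\mid\mathbf y)\le2\nu M$. Apply Chebyshev's inequality to the left side of (3) and Markov's inequality to the right side. This shows that (3) fails with conditional probability at most $C/(\nu\chi^2M)$.

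For jointly Gaussian vectors, the correlation between any square-integrable functions of the two vectors is bounded in absolute value by their largest canonical correlation (Kolmogorov and Rozanov, 1960). For $W_t$ and $W_{t+k}$, this decays geometrically in $k$, uniformly over $\Phi$. Hence $\operatorname{Var}(M)\le CTQ$. Since $|\mathcal T_i|\ge T/(4H+4)$, Chebyshev's inequality gives $M\ge cTQ$ except with probability $C/(TQ)$. Overall, (3) fails with probability at most $C/(KQ\chi^2)$.

*Conclusion.* Put $I=K\delta\chi^2$. Then

$$I\ge\min\{\delta/\rho_1,(\delta/\rho_2)^3\}\ge\delta/\rho_0\ge1.$$

By (A.3) and the boundedness of $\lambda$, we have $\chi\ge c\lambda$, so $\max\{1,K\delta\lambda^2\}\le CI$. Now (A.2) gives $KQ\chi^2\ge cI^{1/2}\ge c(\delta/\rho_0)^{1/2}$. ∎

We now bound the diameter of $\widehat C_b$. Take $L\ge L_0$ with $L\rho_0\le1$, and let $j^*$ be the largest $j$ with $\delta_j\ge L\rho_0$. Then $\delta_{j^*}<2L\rho_0$. Also $j^*\le\log_2T$, because $\rho_0\ge1/T$.

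At each scale, the number of pairs covered by Lemma A.2 is bounded by a constant, since the net is $(\delta_j/32)$-separated. Summing a geometric series over $j\le j^*$ shows that all these pairs win clearly, on both sets of dates, with probability at least $1-CL^{-1/2}$. Work on this event.

A clear win implies $N^+>N^-$, so $b_0\in G_{j^*}$. The sets $G_j$ are nested, so $\hat b\in G_{j^*}$ too. Suppose that $\delta_j<\|\hat b-b_0\|\le2\delta_j$ for some $j\le j^*$. Then $[\hat b]_j$ and $[b_0]_j$ are neighbors that beat each other, which is impossible. Therefore $\|\hat b-b_0\|\le\delta_{j^*}$.

If $b$ is tested at a scale $j\le j^*-5$, then

$$\|[\hat b]_j-b_0\|\le\delta_j/32+\delta_{j^*}\le\delta_j/16,$$

so $b$ is rejected. Every $b\in\widehat C_b$ thus lies within $32\delta_{j^*}$ of $\hat b$, and $\operatorname{diam}\widehat C_b\le128L\rho_0$. This bound is trivial if $L\rho_0>1$.

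Gaussian fourth moments and geometrically decaying autocovariances give $\mathbb E_\phi\|\hat\Gamma-\Gamma(\phi)\|^2\le C/T$ on $\Phi$. Regressing $y_t$ on its lags recovers $\phi$ as a smooth function of $\Gamma(\phi)$. By compactness, $\operatorname{diam}\widehat C_\phi\le CT^{-1/2}$. The map $\tau(\phi,b)$ is bounded and Lipschitz on $\Phi$ times the sphere, so

$$\operatorname{diam}\widehat C\le C\min\{1,\ T^{-1/2}+\operatorname{diam}\widehat C_b\}.$$

Rescaling $L$ and enlarging $C$ proves part (i). ∎

### Proof of Theorem 6.2(ii)

It suffices to find $P_1\in\mathcal M$ whose responses are at distance at least $2c\rho$ from those of $P_0$, with $\mathrm{TV}(P_0,P_1)\le\frac12-\alpha$. Under $P_0$, any valid confidence set then contains both parameters with probability at least $1-2\alpha-\mathrm{TV}\ge\frac12-\alpha$. Any estimator errs by at least $c\rho$ under one of the two laws with probability at least $(1-\mathrm{TV})/2\ge1/4$.

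*A family of mechanisms.* Put $\omega=1/(8\bar\Lambda)$, $\bar a=1-2\omega$ and $\lambda_1=\min\{1,\lambda\}$. For $z=\pm1$, consider

$$g(z\mid\mathbf y,e)=\tfrac\nu2\big[1+z\{a_1(y_t)\operatorname{sgn}(e)+a_2(y_t)\}\big],\qquad|a_1-\bar a|\le\omega,\quad|a_2|\le\omega\lambda_1.\tag{A.4}$$

These probabilities lie in $[0,\nu]$. A correct report has probability at least $\nu(1-2\omega)$ and a wrong one at most $2\nu\omega$. So Assumptions 3.2(i) and 6.1 hold. The odds in Assumption 3.2(ii) are at most $(1+|a_2|)/(1-|a_2|)\le\exp(3|a_2|)\le\Lambda$.

Let $y_t$ be i.i.d. $N(0,I_n)$. Under $P_i$, let $\varepsilon_t=R\theta_i'y_t+s\zeta_t$ with independent standard normal $\zeta_t$, so the impact response is $\tau_0=\theta_i$. Put $x_i=\theta_i'y_t/\sigma$. Then

$$P_i(Z_t=z\mid\mathbf y)=\tfrac\nu2\big[1+z\{a_1\psi(x_i)+a_2\}\big].$$

Define $P_0$ by $\theta_0=\mathbf e_1$ and $(a_1,a_2)=(\bar a,0)$.

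*The terms involving $K$.* Let $\theta_1=\mathbf e_1\cos\delta+\mathbf e_2\sin\delta$ with $0<\delta\le\sqrt\omega$. Then $\|\theta_1-\theta_0\|\ge\delta/2$. Call $y_t$ *matched* if

$$|\psi(x_0)-\psi(x_1)|\le\omega|\psi(x_1)|+\omega\lambda_1.$$

At matched points, choose $(a_1,a_2)$ in (A.4) so that $a_1\psi(x_1)+a_2=\bar a\psi(x_0)$. The two conditional laws of $Z_t$ then coincide. At other points use $(\bar a,0)$. There, bounding KL by the chi-squared divergence shows that the conditional divergence is at most $C\nu[\psi(x_0)-\psi(x_1)]^2$.

Write $\theta_1'y_t=X$ and $\theta_0'y_t=X\cos\delta+Y\sin\delta$, with $X,Y$ independent standard normal. Since $\psi$ is odd and is concave on $[0,\infty)$, a point is matched whenever $|(\theta_0-\theta_1)'y_t|\le\omega|X|$. At an unmatched point, therefore,

$$\omega|X|<\delta^2|X|/2+\delta|Y|,$$

which gives $|X|\le2\delta|Y|/\omega$ and $|(\theta_0-\theta_1)'y_t|\le2\delta|Y|$. Since $\psi$ is 1-Lipschitz, such a point also satisfies

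$$\omega\lambda_1<|\psi(x_0)-\psi(x_1)|\le2\min\{1,\delta|Y|/\sigma\}.$$

Integrating over $X$ and summing over dates gives

$$\mathrm{KL}(P_0,P_1)\le CK\delta\;\mathbb E\Big[|Y|\min\Big\{1,\frac{\delta^2Y^2}{\sigma^2}\Big\}\,1\Big\{|Y|>\frac{\omega\lambda_1\sigma}{2\delta}\Big\}\Big].\tag{A.5}$$

Take $\delta=c_0\min\{1,\max(\rho_1,\rho_2,\rho_3)\}$ for a small constant $c_0$. There are three cases.

- If $\delta\le c_0\rho_1$, then (A.5) is at most $CK\delta\le Cc_0$.
- If $\delta\le c_0\rho_2$, it is at most $CK\delta^3/\sigma^2\le Cc_0^3$.
- If $\delta\le c_0\rho_3$, the threshold for $|Y|$ is at least $2\sqrt{\log(2+\Xi)}$ for small $c_0$. Since $\mathbb E[|Y|^31\{|Y|>x\}]\le C\exp(-x^2/4)$, the bound is at most $Cc_0^3\,\Xi/(2+\Xi)$.

In each case, Pinsker's inequality makes TV as small as required.

*The term $T^{-1/2}$.* Obtain a second alternative from $P_0$ by replacing $y_{2t}$ with $y_{2t}+c_0T^{-1/2}y_{1t}$. Leave the shock and the reports unchanged. This structure belongs to $\mathcal M$ for small $c_0$, and its impact response is $\mathbf e_1+c_0T^{-1/2}\mathbf e_2$. The law of the reports given the data is unchanged, so

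$$\mathrm{KL}=(T+p+H)\,c_0^2/(2T)\le Cc_0^2.$$

The more distant of the two alternatives is at distance at least $c_0\rho/8$ from $P_0$. ∎

### Proof of Theorem 6.2(iii)

Keep the same shocks and directions, with $\delta\le1$. Now let $P_0$ record the true sign with probability $\nu/2$. The argument for $T^{-1/2}$ is unchanged.

For $\rho_1$, use the same mechanism under $P_1$, and couple the two structures through common $y_t$, $\zeta_t$ and recording dates. The two shocks have correlation $R^2\cos\delta+s^2\ge\cos\delta$. Their signs thus differ with probability at most $\delta/\pi$, so $\mathrm{TV}\le K\delta$.

For $\rho_2$, we may assume $\sigma>0$. Under $P_1$, record the true sign with probability

$$\tfrac\nu2\big[a_1(y_t)+a_2(y_t)1\{|\varepsilon_t|>s\}\big].$$

This mechanism is impartial, and it satisfies Assumption 6.1 if the bracket lies in $[1/2,2]$. It reproduces the conditional law of $Z_t$ under $P_0$ if

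$$a_1+a_2U(zx_1)=\frac{F(zx_0)}{F(zx_1)}\quad\text{for }z=\pm1,\qquad\text{where }U(x)=\frac{F(x-1)}{F(x)}.\tag{A.6}$$

The ratio $F'/F$ is strictly decreasing and is at most $1+|x|$. The first property gives $U'>0$, and hence $|U(x)-U(-x)|\ge c\min\{1,|x|\}$.

Put $\Delta=|x_0-x_1|$, and now call $y_t$ matched if $\Delta(1+|x_1|)\le c_1\min\{1,|x_1|\}$ for a small constant $c_1$. By the second property, both right-hand sides of (A.6) are then within $4c_1\min\{1,|x_1|\}$ of one. So (A.6) has a solution with $|a_1-1|+|a_2|\le Cc_1\le1/2$. Use this solution at matched points, and use $(1,0)$ elsewhere.

Let $x=(x_0+x_1)/2$. Since $(\sqrt F)'(x)\le C\exp(-x^2/8)$, the conditional squared Hellinger distance at an unmatched point is at most

$$C\nu\Delta^2\exp\{-(|x|-\Delta)_+^2/4\}.\tag{A.7}$$

For fixed $\Delta$, the integral of (A.7) over unmatched values of $x$ is at most $C\nu\Delta^3$. If $\Delta$ exceeds a small constant, this follows by integrating over the whole line. Otherwise, an unmatched point has $|x|\le C\Delta$ or $|x|\ge c/\Delta$, and the exponential integrates to at most $C\Delta$ over each range.

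The vectors $\theta_0+\theta_1$ and $\theta_0-\theta_1$ are orthogonal, so $x$ and $\Delta$ are independent. The density of $x$ is at most $\sigma$, and $\mathbb E\Delta^3\le C\delta^3/\sigma^3$. Squared Hellinger distance is subadditive over independent dates and bounds $\mathrm{TV}^2$. Therefore

$$\mathrm{TV}^2\le CK\delta^3/\sigma^2,$$

which is as small as required when $\delta\le c_0\rho_2$. The reduction at the start of part (ii) completes the proof. ∎
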